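\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thm}{Theorem}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\vp}{\varphi}

\begin{document}
\title[Shortest disjoint paths via tree labellings]{Shortest disjoint paths between a bounded number of faces via tree labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a polynomial algorithm for finding arbitrarily many vertex-disjoint paths of minimum total length in an undirected graph on a fixed surface, when the terminals lie on a fixed number of faces and each path joins two different faces. We show that the homotopy classes of the paths can also be prescribed.
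\end{abstract}

\maketitle

\section{Introduction}

Disjoint paths in an embedded graph are a basic model for wires on a chip. In \cite{CS}, Colin de Verdi\`ere and Schrijver compute vertex-disjoint paths of minimum total length joining prescribed pairs $(s_1,t_1),\dots,(s_k,t_k)$ in a planar graph or digraph, when all $s_i$ lie on one face and all $t_i$ on another. Their algorithm is polynomial with $k$ part of the input. They ask whether this remains possible for any fixed number of faces, and on any fixed surface. We answer both questions positively for undirected graphs, as long as each path joins two different faces.

If lengths are ignored, the planar problem was solved by Schrijver \cite{S1}, who decides in polynomial time whether disjoint paths of given homotopy classes exist; see \cite{LM} for earlier work on homotopic routing. With lengths, most results concern a bounded number of paths \cite{KS,BH,DIKM}. The most general one is the recent algorithm of Zhao and Xiao \cite{ZX} for arbitrary undirected graphs, whose running time has exponent $2^{O(k^2)}$. For unbounded $k$ and general planar graphs, the polynomial cases known to us are the one in \cite{CS} and two cases with all terminals on one face, namely the cyclic orders $s_1,\dots,s_k,t_k,\dots,t_1$ \cite{HP} and $s_1,t_1,\dots,s_k,t_k$ \cite{BNZ}.

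We can also allow paths with both ends on the same face. Call a pair $(s_i,t_i)$ an \emph{ear} if $s_i$ and $t_i$ are consecutive among the terminals on a face. Paths between different faces give no ears.

\begin{thm}
Let $G$ be an undirected graph with nonnegative integer edge lengths, cellularly embedded in a surface of Euler genus $g$. Let $s_1,t_1,\dots,s_k,t_k$ be distinct terminals, each assigned to a corner of one of $h$ faces. Let $e$ be the number of ears and $r=g+h+e$.

Then vertex-disjoint $s_i$--$t_i$ paths of minimum total length can be found, or shown not to exist, in deterministic time $A(r)N^{O(r)}$. Here $N$ is the bit size of the input, $A$ is a computable function, and $k$ is unrestricted. If the surface is orientable and the homotopy classes of the paths outside the $h$ faces are prescribed, then time $A(r)N^{O(1)}$ suffices.
\end{thm}

To prove the theorem, we label the faces of the universal cover by points of a tree, so that the length of the paths becomes a sum of tree distances. Labels in a free group are used in a similar way for the feasibility problem in \cite{S2}. Allowing midpoints of edges as labels gives a convex relaxation. Our treatment of it is an equivariant version of Hirai's steepest descent and persistency theorems on products of trees \cite{H}. What remains is a binary rounding problem, and an Euler characteristic count shows that its topological complexity is $O(r)$, whatever the number of paths. We solve it by passing to homology classes, an idea from work on stable sets in embedded graphs \cite{CFHJW,MSW,FKM}.

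In Section~\ref{sec:flows} we deduce a polynomial algorithm for shortest integer multiflows with unit vertex capacities, a fixed number of terminals and arbitrary demands. We do not treat instances with an unbounded number of ears. Nor do we treat directed graphs, and Section~\ref{sec:directed} shows where the method fails for them.

\section{Linkages and sketches}\label{sec:sketches}

Let $\Sigma$ be a compact connected surface of Euler genus $g$ with $h\ge 1$ boundary circles, so that $\chi(\Sigma)=2-g-h$. Put $\nu=0$ if $\Sigma$ is orientable and $\nu=g$ otherwise. Then $\Sigma$ contains at most $\nu$ disjoint one-sided simple closed curves.

Let $G$ be a graph embedded in $\Sigma$, with edge lengths $\ell$. We assume that $G\cap\partial\Sigma$ consists of $2k\ge2$ vertices of degree one, the \emph{terminals}. They cut the boundary circles containing them into $2k$ \emph{boundary segments}. To bring the situation of the introduction into this form, remove an open disc from each of the $h$ faces and join the terminals to its boundary by new edges of length zero.

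\begin{definition}
A \emph{sketch} is a system of $k$ disjoint simple arcs in $\Sigma$ whose ends are the terminals and which otherwise avoid $\partial\Sigma$. An \emph{ear} of a sketch is an arc joining the two ends of a boundary segment. A \emph{linkage} is a sketch consisting of paths of $G$. Two sketches are \emph{homotopic} if their arcs are homotopic with fixed ends.
\end{definition}

The embedding is given by a simplicial triangulation $\Delta$ of $\Sigma$ with $n$ simplices which contains a subdivision of $G$, again denoted $G$. Sketches are given as polygonal curves, and count towards the input size $N$. After a barycentric subdivision, each triangle has at most one edge in $\partial\Sigma$. Replacing $\ell$ by $(|E(G)|+1)\ell+1$, we may assume that all lengths are positive. Put
\[
L=\sum_{\varepsilon\in E(G)}\ell(\varepsilon),\qquad M=2L+2,
\]
and give length $M$ to each interior edge of $\Delta$ outside $G$.

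The following enumeration is of the kind used in \cite{S1,S2}. Its proof, like those of the other propositions, is given in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:list}
In time $n^{O(g+h+e)}$ one can list sketches of size $n^{O(1)}$ such that every linkage with at most $e$ ears is homotopic to one of them.
\end{proposition}

Besides maximum flows, total unimodularity and linear Diophantine equations \cite{S3}, we use two general results.
\begin{itemize}
\item[(E)] Given a polynomial separation algorithm for a rational polytope, a linear function can be minimized over it in time polynomial in the dimension, the bit size of the function and the largest bit size of a defining inequality \cite{GLS}.
\item[(L)] A mixed integer linear program of bit size $N$ with $b$ integer variables can be solved in time $A(b)N^{O(1)}$ \cite[Section 5]{Len}; see also \cite{Ba}.
\end{itemize}
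The letter $A$ always denotes a computable function, which may change from one statement to the next.

\section{Tree labellings}\label{sec:labellings}

Fix a sketch $\alpha$ with $e$ ears and put $r=g+h+e$. Let $\tS$ be the universal cover of $\Sigma$, with deck group $\Gamma$ and lifted triangulation $\tD$.

Each lift of an arc of $\alpha$ separates $\tS$. Hence the components of the complement of all lifts are the vertices of a tree $T$ whose edges are the lifts. Vertices of $T$ may have infinite degree. We regard $T$ as a metric space with edges of length one and distance $d$. The group $\Gamma$ acts on $T$ by isometries, and it acts freely on the edges.

A triangle of $\tD$ is \emph{fixed} if it has an edge in $\partial\tS$. Two distinct triangles are \emph{neighbours} if they share a vertex.

\begin{definition}
A \emph{labelling} is a $\Gamma$-equivariant map $\vp$ from the triangles of $\tD$ to the vertices and edge midpoints of $T$ which sends each fixed triangle to the component containing its open boundary edge. It is \emph{integral} if all its values are vertices. Its \emph{cost} is
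\[
c(\vp)=\sum f_{FF'}\bigl(d(\vp(F),\vp(F'))\bigr),\qquad f_{FF'}(x)=\ell_{FF'}\,x+M\max(0,x-1).
\]
The sum runs over the $\Gamma$-orbits of pairs of neighbours $\{F,F'\}$, and $\ell_{FF'}$ is the length of their common edge, or zero if there is none. We call $\vp$ \emph{cheap} if $c(\vp)\le L$.
\end{definition}

Each $f_{FF'}\colon\mathbb R\to\mathbb R$ is convex, nondecreasing, and affine between consecutive integers. Costs lie in $\frac12\ZZ_{\ge0}$. Since $M/2>L$, in a cheap labelling the labels of neighbours have distance at most one, and labels change only across lifts of edges of $G$.

\begin{lemma}\label{lem:dictionary}
Every linkage homotopic to $\alpha$ gives an integral labelling whose cost is its length. Every cheap integral labelling $\vp$ gives, in polynomial time, a linkage homotopic to $\alpha$ of length at most $c(\vp)$.
\end{lemma}

\begin{proof}
Every vertex of $T$ contains an open boundary edge, and the distance of two vertices is the number of lifts separating them. Whether a lift separates two boundary points depends only on its ends. So the trees of homotopic sketches are equivariantly isomorphic, compatibly with the labels of fixed triangles. Given a linkage, label each triangle by the component containing its interior. At most one lift passes through any vertex, so the cost equals the length.

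Conversely, for a lift $\ta$ let $E(\ta)$ be the set of edges of $\tD$ whose two triangles are labelled by the two ends of the edge $\ta$ of $T$. It consists of lifts of edges of $G$, at most one of each. Walking through the triangles around a vertex, we see that the vertices of odd degree in $E(\ta)$ are exactly the endpoints of the arc $\ta$. Thus $E(\ta)$ contains a path between them.

The labels around a vertex lie in one edge of $T$, so the sets $E(\ta)$ are pairwise vertex-disjoint. Choose one lift of each arc and project the corresponding paths to $\Sigma$. As $\Gamma$ permutes the lifts freely, the projections are simple and disjoint.
\end{proof}

\begin{example}\label{ex:star}
If $\Sigma$ is an annulus and all arcs cross it, then $T$ is a line. If $\Sigma$ is a disc with terminals $s_1,t_1,s_2,t_2,s_3,t_3$ in this order, then $T$ is a star with three edges.

In the second case let $G$ have edges $s_ia_i$, $a_iv$, $vb_i$, $b_it_i$ of length $1$ and $a_ib_i$ of length $4$, for $i=1,2,3$. Only one path can use $v$, so a shortest linkage has length $16$. Labelling each face $a_ivb_i$ by the midpoint of the $i$-th edge of $T$ gives cost $15$.
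\end{example}

\begin{remark}\label{rem:words}
To compute in $T$, add disjoint arcs to $\alpha$ until $\Sigma$ is cut into discs. The tree of the enlarged system is the universal cover of a finite graph, and $T$ arises from it by contracting the new edges. We represent vertices and edges of $T$ by reduced walks from a base point in this finite graph. Distances, geodesics and the action of $\Gamma$ are then computed by concatenation and cancellation, in time polynomial in the lengths of the walks. A labelling is stored on one lift of each triangle.
\end{remark}

\section{Rounding and Main Theorem}\label{sec:main}

\subsection{Optimal labellings}
A labelling is \emph{optimal} if it has minimum cost. A \emph{rounding} of a labelling is an integral labelling obtained by replacing each midpoint label by an end of its edge.

\begin{proposition}\label{prop:relax}
An optimal labelling can be computed in time $N^{O(1)}$. Every optimal labelling has a rounding whose cost is minimal among all integral labellings.
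\end{proposition}

\subsection{Contacts and options}\label{sec:contacts}
Let $\vp$ be a cheap optimal labelling. For a simplex $\sigma$ of $\tD$, let $\Lambda(\sigma)$ be the set of labels of the triangles containing $\sigma$. It has diameter at most one. We define $\Phi(\sigma)\in T$ as follows.
\begin{enumerate}[(i)]
\item If $\Lambda(\sigma)$ is a single point, then $\Phi(\sigma)$ is this point.
\item If $\Lambda(\sigma)$ consists of at least two points of one edge, then $\Phi(\sigma)$ is the midpoint of that edge.
\item Otherwise $\Lambda(\sigma)$ contains the midpoints of two adjacent edges, and $\Phi(\sigma)$ is their common vertex.
\end{enumerate}
In each case $\Phi(\sigma)$ lies in the convex hull of $\Lambda(\sigma)$ and within distance $\frac12$ of all its points. Hence $d(\Phi(\sigma),\Phi(\tau))\le\frac12$ whenever $\sigma\subset\tau$.

Let $K$ be the barycentric subdivision of $\Delta$; its vertices are the simplices of $\Delta$. By the last inequality, $\Phi$ extends to an equivariant simplicial map from the lift $\widetilde K$ to the tree $T$ subdivided at its midpoints. The preimage $\widetilde Z$ of the midpoints covers a subcomplex $Z$ of $K$. Every triangle at a boundary vertex has the label of one of the two fixed triangles whose boundary edges end there. So $Z\cap\partial\Sigma$ is the set of terminals.

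In what follows, labels near a vertex of $\Delta$ are read off at any lift of it.

\begin{definition}
A \emph{contact} is a vertex $v$ of $\Delta$ of type (iii). Its \emph{spokes} are the edges of $K$ joining $v$ to the triangles at $v$ with a midpoint label. Two cyclically consecutive spokes bound an \emph{angle}, which is a \emph{switch} if their triangles have different labels. Let $\kappa(v)\ge2$ be the number of switches at $v$. We call $v$ \emph{regular} if $\kappa(v)=2$ and \emph{singular} otherwise.
\end{definition}

Contacts lie in the interior of $\Sigma$, and at most $\kappa(v)$ different midpoints occur at $v$. The vertex $v$ in Example~\ref{ex:star} has three switches.

Let $X$ be the union of $Z$ and all spokes. A \emph{region} is a component of $\Sigma\setminus(X\cup\partial\Sigma)$. Each angle and each boundary segment belongs to exactly one region. Give weight $\frac12$ to switches and to boundary segments, and weight $1$ to all other angles. Let $\omega(U)$ be the total weight belonging to the region $U$. We call $U$ \emph{plain} if it is an open disc, $\omega(U)=1$, and its boundary contains no boundary segment and no singular contact. Define subcomplexes of $K$ by
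\[
X_0=Z\cup\{\text{spokes at regular contacts}\},\qquad Y=X_0\cup\{\text{plain regions}\}.
\]

To a vertex $x$ of $\widetilde Z$ attach the edge $I(x)$ of $T$ with midpoint $\Phi(x)$. To a lifted regular contact $x$ attach the path $I(x)$ formed by the two edges whose midpoints occur at $x$. An \emph{option} at $x$ is an orientation of $I(x)$. For the two ends of a lifted edge of $X_0$, one of these segments contains the other, so their options correspond to each other. This is compatible with $\Gamma$, and so the options form a double cover of $X_0$.

\begin{proposition}\label{prop:euler}
The double cover of $X_0$ extends to a double cover $\hY\to Y$. Moreover,
\[
\sum_{v\text{ contact}}(\kappa(v)-2)\le 2r\qquad\text{and}\qquad b_1(Y)\le 3r,
\]
where $b_1$ is the first Betti number.
\end{proposition}

\subsection{Sections of a double cover}
Let $Y$ be any subcomplex of $K$ and $\hY\to Y$ a double cover. A \emph{section} is a set $S$ of vertices of $\hY$ containing exactly one vertex over each vertex of $Y$.

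\begin{proposition}\label{prop:cut}
Given integers $\lambda(x)$ for the vertices of $\hY$ and integers $\mu(x,y)\ge0$ for its oriented edges, a section minimizing
\begin{equation}\label{eq:energy}
\mathcal E(S)=\sum_{x\in S}\lambda(x)+\sum_{x\in S,\ y\notin S}\mu(x,y)
\end{equation}
can be found in time $A(b_1(Y)+\nu)N^{O(\nu+1)}$, where $N$ is the size of these data.
\end{proposition}

\subsection{Main theorem}
The theorem of the introduction now takes the following form.

\begin{theorem}\label{thm:main}
Let $r=g+h+e$.
\begin{enumerate}
\item Given a sketch with $e$ ears, a shortest linkage homotopic to it can be found, or shown not to exist, in time $A(r)N^{O(\nu+1)}$.
\item Given a pairing of the terminals with $e$ ears, a shortest linkage with this pairing can be found, or shown not to exist, in time $A(r)N^{O(r)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows by applying part (1) to those sketches of Proposition~\ref{prop:list} which have the right pairing.

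For (1), compute an optimal labelling $\vp$. If it is not cheap, there is no linkage by Lemma~\ref{lem:dictionary}. Otherwise, by that lemma and Proposition~\ref{prop:relax}, it suffices to find a cheap rounding of least cost, or to show that there is none. In a rounding, all neighbours have labels at distance at most one if and only if
\begin{equation}\label{eq:contact}
\text{at each contact $v$, all triangles rounded away from $\Phi(v)$ have equal $\vp$-labels.}
\end{equation}
Indeed, at any other vertex the labels stay within one edge of $T$.

Construct $\hY$. At each singular contact declare one of the midpoints to be \emph{permitted}. Since $\kappa\le3^{\kappa-2}$ for $\kappa\ge3$, Proposition~\ref{prop:euler} leaves at most $9^r$ choices, and we try them all. A section $S$ defines a rounding $\psi_S$: a triangle with a midpoint label is sent to the head of its oriented edge. Define the \emph{value} of $S$ as the sum of the following nonnegative terms.
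\begin{enumerate}[(a)]
\item For each edge $\varepsilon$ of $\Delta$ whose triangles $F,F'$ have different $\vp$-labels, the term $\ell(\varepsilon)\,d(\psi_S(F),\psi_S(F'))$.
\item For each edge $\varepsilon$ whose triangles have the same midpoint label, so that $\varepsilon$ is a vertex of $Z$, the term $\ell(\varepsilon)$ for each of the two triangles whose option differs from that of $\varepsilon$.
\item The term $M$ for each spoke $vF$ with $F$ rounded away from $\Phi(v)$, unless $v$ is regular and its option corresponds to that of $F$, or $v$ is singular and $\vp(F)$ is permitted.
\end{enumerate}
In (a) each rounded label changes the distance by $\pm\frac12$, independently of the other. So, up to a constant, the value has the form \eqref{eq:energy}.

If the value is at most $L$, no term (c) occurs. Then \eqref{eq:contact} holds and $c(\psi_S)$ is at most the value. Conversely, a cheap rounding satisfies \eqref{eq:contact}. We can therefore choose the permitted midpoints and the options at regular contacts so that no term (c) occurs. Giving each edge in (b) the option of one of its triangles, we obtain a section whose value is the cost of the rounding. Hence it suffices to minimize the value, which Propositions~\ref{prop:euler} and~\ref{prop:cut} allow in the stated time.
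\end{proof}

\begin{remark}
The number of ears enters only through Propositions~\ref{prop:list} and~\ref{prop:euler}. An optimal labelling gives a lower bound for the length of a linkage homotopic to $\alpha$, and it is computable in polynomial time without any restriction on $g$, $h$ or $e$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:list}}
Collapse $\Sigma$ to a graph along a spanning forest of the dual graph rooted at boundary edges. A spanning tree of the resulting graph omits $\beta=g+h-1\le n$ edges. Across each omitted edge draw an arc, and continue it on both sides along the forest to $\partial\Sigma$. These \emph{cutting arcs} can be drawn disjointly. They cut $\Sigma$ into a disc with $4\beta$ corners, and each crosses every edge of $\Delta$ at most twice.

A linkage crosses each cutting arc at most $2n$ times. It becomes a system of disjoint chords of the disc with $O(n^2)$ endpoints. If a chord joins two consecutive endpoints on the same copy of a cutting arc, an isotopy removes these two crossings. Once no such chord is left, a chord with consecutive endpoints either cuts off a corner or is an ear. So there are at most $4\beta+e$ of them.

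Read the endpoints around the disc as a word of opening and closing brackets. This word determines the chords up to homotopy. It contains at most $4\beta+e$ subwords ``$()$'', and is therefore determined by at most $2(4\beta+e)$ run lengths. Enumerate these lengths and the numbers of crossings with the cutting arcs. For each consistent choice draw the chords, reglue the disc, and discard the result if it contains a closed curve. \qed

\subsection{Proof of Proposition~\ref{prop:relax}}
The scheme of descent and persistency follows \cite{H}. We give the details, because here the tree carries a group action and need not be locally finite.

A \emph{direction} at $p\in T$ is a component of $T\setminus\{p\}$. A \emph{motion} $u$ at a labelling $\vp$ assigns, equivariantly, a speed $u(F)\ge0$ to each triangle, and a direction at $\vp(F)$ if $u(F)>0$. Fixed triangles have speed zero. For a direction $\theta$ at $\vp(F)$, put $u_\theta(F)=u(F)$ if $\theta$ is the direction of $F$, and $u_\theta(F)=-u(F)$ otherwise. The distance between the labels of $F$ and $F'$ then changes at the rate
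\[
\rho_{FF'}=\begin{cases}
-u_\theta(F)-u_{\theta'}(F')&\text{if }\vp(F)\ne\vp(F'),\\
\max_\theta|u_\theta(F)-u_\theta(F')|&\text{if }\vp(F)=\vp(F').
\end{cases}
\]
In the first case $\theta$ contains $\vp(F')$ and $\theta'$ contains $\vp(F)$. The \emph{slope} of $u$ is
\[
c'(u)=\sum f'_{FF'}\bigl(d(\vp(F),\vp(F'));\rho_{FF'}\bigr),\qquad f'(x;\rho)=\lim_{t\downarrow0}\frac{f(x+t\rho)-f(x)}{t}.
\]
As a function of $\rho$, each $f'_{FF'}(x;\rho)$ is nondecreasing and is the maximum of two linear functions.

\begin{lemma}[Comparison lemma]\label{lem:compare}
Let $\vp,\psi$ be labellings. Let either $\vp'=\vp$, or let $\psi$ be integral and $\vp'$ the rounding of $\vp$ towards $\psi$. Let $u$ be the motion at $\vp$ in which $F$ moves towards $\psi(F)$ with speed $d(\vp'(F),\psi(F))$. Then $c(\psi)\ge c(\vp')+c'(u)$.
\end{lemma}

\begin{proof}
Fix two neighbours. Let $p,q$ be their labels under $\vp$, let $p',q'$ be those under $\vp'$, and $P,Q$ those under $\psi$. Put $a=d(p',P)$, $b=d(q',Q)$, $\delta=d(p,q)$ and $\delta'=d(p',q')$. We claim that
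\begin{equation}\label{eq:tree}
d(P,Q)\ge\delta'+\rho .
\end{equation}

Suppose $p=q$. If $P$ and $Q$ lie in the same direction, then $p'=q'$ and $\rho=|a-b|\le d(P,Q)$. Otherwise $d(P,Q)=a+\delta'+b$, and $\rho\le a+b$.

Suppose $p\neq q$. Say that $p$ \emph{recedes} if it lies on the geodesic $[P,q]$, and likewise for $q$. Then $\rho=\pm a\pm b$, with a plus sign for each receding point. If both recede, then $P,p',p,q,q',Q$ lie on a geodesic in this order, and \eqref{eq:tree} is an equality. If only $p$ recedes, then $d(P,q')=a+\delta'$, because $d(q,q')\le\frac12\le\delta$. In this case, in the symmetric one, and if neither point recedes, \eqref{eq:tree} follows from the triangle inequality.

As $f$ is convex and nondecreasing, we get $f(d(P,Q))\ge f(\delta')+f'(\delta';\rho)$. It remains to show that $f'(\delta';\rho)\ge f'(\delta;\rho)$ when $\delta'\ne\delta$. In this case $\delta'$ is an integer. If $|\delta'-\delta|=\frac12$, then $f$ is differentiable at $\delta$ and its derivative there is a subgradient at $\delta'$. If $|\delta'-\delta|=1$, then $p$ and $q$ are midpoints which both move apart or both move together. So $\rho\,(\delta'-\delta)\ge0$, and the inequality follows from convexity.
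\end{proof}

\begin{lemma}\label{lem:step}
Given a motion $u$ at $\vp$ with speeds at most one, a labelling $\vp_1$ with $c(\vp_1)\le c(\vp)+\frac14c'(u)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
For $0\le t<1$, let $u^0_t$ give speed one to the triangles with $u(F)>t$ which are labelled by a vertex, and speed zero to all others, keeping the directions. Define $u^1_t$ in the same way with midpoints in place of vertices. Then
\[
c'(u)=\int_0^1\bigl(c'(u^0_t)+c'(u^1_t)\bigr)\,dt .
\]
To see this, consider neighbours with speeds $a,b$. If one label is a vertex and the other a midpoint, their term is linear in $(a,b)$. Otherwise their rate is $\pm(a+b)$, $\pm(a-b)$ or $|a-b|$. It is the integral of the corresponding rates at level $t$, and no two of these have opposite signs.

Thus one of these $O(n)$ motions has slope at most $\frac12c'(u)$. Follow it for time $\frac12$. Two moving labels have integer distance, so they cannot pass each other. Hence each distance changes by $\rho/2$ and stays between two consecutive integers. The cost changes by half the slope.
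\end{proof}

For the next lemma, compare the treatment of large label sets in \cite{IWY}.

\begin{lemma}\label{lem:steepest}
Among the motions at $\vp$ with speeds at most one, a motion of least slope can be found in polynomial time.
\end{lemma}

\begin{proof}
An edge of $\tD$ is \emph{flat} if its two triangles have the same label. A \emph{flat walk} passes from triangle to triangle across flat edges; it may have length zero. A \emph{port} is a pair $\pi=(F,\theta)$, where $\theta$ is a direction at $\vp(F)$ containing the label of a neighbour of $F$. There are $O(n^2)$ orbits of ports.

Take $\Gamma$-invariant variables $x_\pi\in[-1,1]$ for ports and $y_\varepsilon\in[0,2]$ for flat edges. For every flat walk $W$ impose
\begin{align}
x_\pi+x_{\pi'}&\le y(W)&&\text{if $W$ joins ports $\pi,\pi'$ with different directions,}\label{eq:lp1}\\
x_\pi&\le y(W)&&\text{if $W$ joins $\pi$ to a fixed triangle.}\label{eq:lp2}
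\end{align}
Minimize the expression obtained from $c'(u)$ by writing $x_\pi$ for $u_\theta(F)$ in pairs with different labels, and $y_\varepsilon$ for the rate across a flat edge. Neighbours with equal labels and no common edge contribute zero.

Every motion with speeds at most one gives a feasible solution whose value is its slope. Indeed, $u_\theta$ changes by at most the rate across a flat edge, it vanishes on fixed triangles, and $u_\theta+u_{\theta'}\le0$ for $\theta\ne\theta'$.

Conversely, let $(x,y)$ be feasible. Let $B_\theta(F)$ be the maximum of $x_\pi-y(W)$ over ports $\pi$ with direction $\theta$ and flat walks $W$ from $\pi$ to $F$, or $-\infty$ if there are none. By \eqref{eq:lp1}, $B_\theta(F)+B_{\theta'}(F)\le0$ for $\theta\ne\theta'$. If $B_\theta(F)>0$ for some $\theta$, give $F$ this direction and the speed $B_\theta(F)$. Otherwise give it speed zero. By \eqref{eq:lp2} this is a motion $u$.

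It satisfies $u_\theta(F)\ge B_\theta(F)$ for all $\theta$, so $u_\theta(F)\ge x_\pi$ at every port. Let $F,F'$ share a flat edge $\varepsilon$, with $u(F)\ge u(F')$. If $u(F)=0$, the rate is zero. If $F$ has direction $\theta$, then
\[
\rho_{FF'}=u_\theta(F)-u_\theta(F')\le B_\theta(F)-B_\theta(F')\le y_\varepsilon .
\]
So the slope of $u$ is at most the value of $(x,y)$.

To separate \eqref{eq:lp1} and \eqref{eq:lp2}, run Dijkstra's algorithm with two entries for each stored triangle. Start with the candidates $(F,\theta,x_\pi)$ for the ports $\pi=(F,\theta)$. Repeatedly remove a candidate of largest value, and accept it unless $F$ has already accepted the same direction or two directions. An accepted candidate is passed across each flat edge $\varepsilon$ of $F$, its value is lowered by $y_\varepsilon$, and it is translated by $\Gamma$ to a stored triangle.

Induction along a flat walk $W$ from a port $\pi$ to $F$ shows that $F$ accepts, with value at least $x_\pi-y(W)$, either the direction of $\pi$ or two different directions. Hence \eqref{eq:lp1} fails exactly if the two values accepted at some triangle have positive sum, and \eqref{eq:lp2} fails exactly if a fixed triangle accepts a positive value. At most $2n$ candidates are accepted, so the violated inequality found has a walk of length at most $4n$. Thus (E) applies, and the same procedure computes $u$ from an optimal solution.
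\end{proof}

We can now prove the proposition. Start with a labelling $\vp_0$ that gives each triangle a component meeting it, so that $c(\vp_0)\le MN^{O(1)}$. In any labelling of cost at most $c(\vp_0)$, neighbours have labels at distance $N^{O(1)}$. Every triangle is within $n$ steps of a fixed one. So any two such labellings differ by at most some $D=N^{O(1)}$ on each triangle.

Let $c^*$ be the optimal cost. By Lemma~\ref{lem:compare} with $\vp'=\vp$ and $\psi$ optimal, there is a motion with speeds at most one and slope at most $-(c(\vp)-c^*)/D$. One application of Lemmas~\ref{lem:steepest} and~\ref{lem:step} therefore multiplies $c(\vp)-c^*$ by at most $1-1/(4D)$. Costs are half-integers, so an optimal labelling is reached after $N^{O(1)}$ steps. By Lemmas~\ref{lem:compare} and~\ref{lem:step}, a labelling is optimal exactly if no motion has negative slope, and this tells us when to stop.

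The new label of $F$ lies on the geodesic between the old labels of two triangles within $O(n)$ steps of $F$. Hence the maximal length of the walks in Remark~\ref{rem:words} grows by an additive term $N^{O(1)}$ in each step, and the whole computation is polynomial.

Finally, let $\vp$ be optimal and let $\psi$ be an integral labelling of least cost. All slopes at $\vp$ are nonnegative. By Lemma~\ref{lem:compare}, the rounding of $\vp$ towards $\psi$ costs at most $c(\psi)$. \qed

\subsection{Proof of Proposition~\ref{prop:euler}}
A \emph{quarter point} of $T$ is a point at distance $\frac14$ from a midpoint. Since $\Phi$ is simplicial, the preimage $C\subset\tS$ of the quarter points is a locally finite, properly embedded $1$-manifold.

\begin{lemma}\label{lem:circles}
No component of $C$ is a circle.
\end{lemma}

\begin{proof}
Otherwise some innermost circle bounds a disc $D$ in the interior of $\tS$. The translates of $D$ are pairwise disjoint. The disc contains vertices of $\widetilde K$, and they all have the same image $p$. The vertices outside $D$ adjacent to them all have the same image $q$, with $d(p,q)=\frac12$. One of $p,q$ is a vertex and the other a midpoint, so they lie in different $\Gamma$-orbits.

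Let $\mathcal F$ be the set of triangles of $\tD$ with barycentre in $D$. It is nonempty, for otherwise a simplex $\sigma$ in $D$ would have $\Lambda(\sigma)=\{q\}$ and $\Phi(\sigma)=p$. It contains no fixed triangle, since the barycentre of the boundary edge of such a triangle has the same image and would lie in $D$ as well. Define a new labelling by giving the triangles of $\gamma\mathcal F$ the label $\gamma q$, for all $\gamma\in\Gamma$.

Let $\sigma$ be an edge or vertex of $\tD$. If $\sigma$ lies in $\gamma D$, then all triangles containing it now have label $\gamma q$. If $\sigma$ lies in no translate of $D$, then each relabelled triangle containing it now has label $\Phi(\sigma)$. In both cases the labels around $\sigma$ still have diameter at most one. If $\sigma$ is an edge, then $\Phi(\sigma)$ lies between its two old labels. So the distance across $\sigma$ does not increase, and it drops if exactly one of its triangles is in $\mathcal F$. Such an edge exists and has positive length. This contradicts the optimality of $\vp$.
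\end{proof}

Consider an edge $\ta$ of $T$. The preimage of the segment between its quarter points is compact, since $\Gamma$ acts freely on edges. The preimage of each of the two quarter points meets $\partial\tS$ in two points, one next to each end of the arc $\ta$. By Lemma~\ref{lem:circles} it is an arc. The preimage of the segment is therefore a compact subsurface of $\tS$ with one boundary circle, hence a disc. It is a regular neighbourhood of the preimage of the midpoint. Consequently $Z$ has $k$ contractible components, and each meets $\partial\Sigma$ in the two ends of an arc of $\alpha$.

Every region has positive weight. Indeed, since $\Sigma$ is connected, one of its boundary walks meets $X$. If this walk contained no angle and no boundary segment, it would lie in $Z$. It would then run parallel to a closed component of the frontier of the regular neighbourhood of $Z$, whereas this frontier consists of arcs.

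Let $\deg v$ be the number of spokes at a contact $v$. Then
\[
\chi(X\cup\partial\Sigma)=-k+\sum_v(1-\deg v),\qquad
\sum_U\omega(U)=k+\sum_v\Bigl(\deg v-\frac{\kappa(v)}2\Bigr).
\]
Since $\chi(\Sigma)=\chi(X\cup\partial\Sigma)+\sum_U\chi(U)$, the number $k$ cancels and we obtain
\begin{equation}\label{eq:euler}
\sum_U\bigl(\omega(U)-\chi(U)\bigr)+\sum_v\frac{\kappa(v)-2}{2}=g+h-2 .
\end{equation}

A negative term on the left comes from a disc $U$ with $\omega(U)=\frac12$. Its boundary walk lifts to a closed walk, and $\Phi$ is constant on each part of this walk inside $\widetilde Z$. A single switch is therefore impossible. So the walk consists of a walk in $Z$ and one boundary segment, whose ends are the ends of an ear. Each ear accounts for at most two boundary segments, so the negative terms sum to at least $-e$. Hence the positive terms in \eqref{eq:euler} sum to at most $r$, and there are at most $2r$ of them. This gives the first inequality.

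For the second, use the exact sequence $H_2(\Sigma,Y)\to H_1(Y)\to H_1(\Sigma)$ with rational coefficients. On each component of $\Sigma\setminus Y$, a relative $2$-cycle is determined by its coefficient on one triangle. It vanishes if the component contains a boundary edge. Any other component either contains a singular contact, or is a single region $U$ which is not plain and has no boundary segment and no singular contact on its boundary. In the latter case $\omega(U)>\chi(U)$. So these components give distinct positive terms in \eqref{eq:euler}, and
\[
b_1(Y)\le 2r+b_1(\Sigma)=2r+g+h-1\le 3r .
\]

Finally, the lifted boundary walk of a plain region has either one angle, or two switches between the same two midpoints. In both cases all segments $I(x)$ along the walk lie in one path of two edges of $T$. Orienting this path trivializes the double cover along the walk, so the cover extends over the region. \qed

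\subsection{Proof of Proposition~\ref{prop:cut}}
Let $\iota$ be the involution of $\hY$ over $Y$.

\subsubsection{Removing the vertex weights}
This step is roof duality \cite{HHS}. Replace $\lambda(x)$ by $\lambda(x)-\lambda(\iota x)$ and $\mu(x,y)$ by $\mu(x,y)+\mu(\iota y,\iota x)$. On sections this doubles $\mathcal E$, up to a constant, and now
\begin{equation}\label{eq:symmetry}
\lambda(\iota x)=-\lambda(x),\qquad \mu(\iota y,\iota x)=\mu(x,y).
\end{equation}
Compute a maximum flow $z$ with capacities $\mu$, with supply $-\lambda(x)$ where $\lambda(x)<0$ and demand $\lambda(x)$ where $\lambda(x)>0$. By averaging we may assume $z(x,y)=z(\iota y,\iota x)$. Replace $\mu(x,y)$ by $\mu(x,y)-z(x,y)+z(y,x)$, and add to $\lambda(x)$ the net outflow at $x$. This preserves $\mathcal E$ and \eqref{eq:symmetry}.

Let $Q$ be the set of vertices reachable from $\{\lambda<0\}$ along oriented edges with $\mu>0$. As the flow is maximum, $Q$ contains no vertex with $\lambda>0$. By \eqref{eq:symmetry} it follows that $Q\cap\iota Q=\emptyset$. Let $\mu_0$ be zero on edges meeting $Q\cup\iota Q$ and equal to $\mu$ elsewhere, and put $\mathcal E_0(S)=\sum_{x\in S,\,y\notin S}\mu_0(x,y)$. No edge with $\mu>0$ leaves $Q$ or enters $\iota Q$. So for every section $S$,
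\[
\mathcal E(S)\ \ge\ \lambda(Q)+\mathcal E_0(S)\ =\ \mathcal E\bigl((S\cup Q)\setminus\iota Q\bigr).
\]
It therefore suffices to minimize $\mathcal E_0$ over sections.

\subsubsection{Passing to cocycles}
Homology constraints are used for stable sets in \cite{CFHJW}, and on a double cover in \cite{FKM}. For a $1$-cochain $\eta$ and a function $\zeta$ on the vertices of $\hY$, put
\[
\|\eta\|=\sum_{(x,y)}\mu_0(x,y)\max(0,\eta(x,y)),\quad \eta^*(x,y)=\eta(\iota y,\iota x),\quad \nabla\zeta(x,y)=\zeta(x)-\zeta(y).
\]
Then $\|\eta^*\|=\|\eta\|$ and $\mathcal E_0(S)=\|\nabla1_S\|$. For a set $R$ of at most $\nu$ triangles of $Y$, let $\hY_R$ be $\hY$ without the open triangles over $R$. Call an integer cocycle $\eta$ on $\hY_R$ \emph{admissible} if
\[
\eta+\eta^*=\nabla\zeta\quad\text{for an integer function $\zeta$ with }\zeta+\zeta\circ\iota=1 .
\]
We claim that the minimum of $\mathcal E_0$ over sections equals the minimum of $2\|\eta\|$ over all $R$ and all admissible $\eta$.

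If $\eta$ is admissible, then $S=\{\zeta\ge1\}$ is a section and $\mathcal E_0(S)\le\|\nabla\zeta\|\le2\|\eta\|$.

Conversely, let $S$ be a section and $\xi=\nabla1_S$, so that $\xi^*=\xi$. Each triangle has zero or two edges in the support of $\xi$. Mark the midpoints of the edges in the support, and join two marked points if they lie in a common triangle. We obtain disjoint points, arcs and circles, which are permuted by $\iota$. Having no fixed points, $\iota$ can preserve only circles. It exchanges the two sides of a preserved circle, because it exchanges $S$ with its complement. So such a circle projects to a one-sided curve in $\Sigma$, and there are at most $\nu$ of them.

Let $R$ contain one triangle on each of these curves. In $\hY_R$ no component is preserved by $\iota$. Choose one component from each $\iota$-orbit, and let $\eta$ be the restriction of $\xi$ to the edges met by the chosen components. Then $\eta$ is a cocycle on $\hY_R$, and $\xi=\eta+\eta^*$ with disjoint supports. So $\eta$ is admissible and $2\|\eta\|=\mathcal E_0(S)$, which proves the claim.

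\subsubsection{The mixed integer program}
There are $N^{O(\nu)}$ sets $R$; fix one. As $\Sigma$ has boundary, every subcomplex of $K$ collapses to a graph. Hence $H^1(\hY_R;\ZZ)$ is free of rank $b\le2(b_1(Y)+\nu)$. Compute cocycles $\eta_1,\dots,\eta_b$ representing a basis. Every integer cocycle has the form
\[
\eta=a_1\eta_1+\dots+a_b\eta_b+\nabla w
\]
with $a\in\ZZ^b$ and an integer function $w$. Admissibility does not depend on $w$, since adding $\nabla w$ to $\eta$ adds $w-w\circ\iota$ to $\zeta$. The admissible vectors $a$ form a projection of the solution set of a linear Diophantine system. This set is empty or a coset of a sublattice of $\ZZ^b$, and a parametrization by at most $b$ integers can be computed in polynomial time.

For fixed $a$, minimizing $\|\eta\|$ over real $w$ is a linear program, with one auxiliary variable for each oriented edge. Its matrix consists of the incidence matrix of a digraph and an identity matrix, so it is totally unimodular. The right-hand side is integral, and so the minimum is attained at an integer $w$. We may therefore let $w$ be real and apply (L) with at most $b$ integer variables. Solving the linear program for the optimal $a$ gives an integer $w$, then $\zeta$, and then the section. \qed

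\section{Multiflows}\label{sec:flows}

Since the number of paths in Theorem~\ref{thm:main} is unrestricted, it applies to flows of arbitrary value. Let $G$ be an undirected graph with nonnegative integer lengths, cellularly embedded in a closed surface of Euler genus $g$. Let $Q$ be a set of $q$ vertices, with a demand $d_{uv}\in\ZZ_{\ge0}$ for each unordered pair of distinct $u,v\in Q$. An \emph{integer multiflow with unit vertex capacities} consists of $d_{uv}$ paths between each pair $u,v$, such that the paths share no edge and no inner vertex of a path lies in $Q$ or on another path.

\begin{theorem}
An integer multiflow with unit vertex capacities and minimum total length can be found, or shown not to exist, in time $A(g+q)N^{O(g+q)}$.
\end{theorem}

\begin{proof}
Subdivide edges so that $G$ is simple and no two vertices of $Q$ are adjacent. Put $d_u=\sum_vd_{uv}$. We may assume $1\le d_u\le\deg u$ for all $u\in Q$: a vertex with $d_u=0$ can be deleted, and if $d_u>\deg u$ there is no multiflow. Let $B$ exceed the total length of $G$.

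Replace each $u\in Q$ by a cylindrical grid of length zero, with $m=\max(3,\deg u)$ concentric cycles and $m$ radial paths. Attach the former edges at $u$ to distinct vertices of the outer cycle, in their cyclic order, and lengthen each by $B$. Remove a disc inside the inner cycle. Join $d_u$ distinct vertices of that cycle to terminals on the new boundary circle, by edges of length zero.

Any $d_u$ outer vertices can be linked to these terminals inside the grid, by Menger's theorem. Indeed, fewer than $d_u$ vertices miss a cycle, a radial path from one of the outer vertices, and a radial path extended to one of the terminals.

Apply Proposition~\ref{prop:list} with $e=0$. Keep the sketches having exactly $d_{uv}$ arcs between the circles of $u$ and $v$ for all pairs, and apply Theorem~\ref{thm:main}(1) to each. A linkage of this kind uses at least $d_u$ lengthened edges at the grid of $u$. If equality holds for all $u$, contracting the grids gives a multiflow, and every multiflow arises in this way. So a multiflow exists if and only if the shortest linkage found has length less than $(1+\sum_ud_u)B$, and in this case that linkage gives a shortest multiflow.
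\end{proof}

\section{The case of directed graphs}\label{sec:directed}

The algorithm of \cite{CS} also applies to digraphs, and ours does not. Suppose that $\Sigma$ is oriented and the arcs of the sketch are directed. Direct each edge of $T$ from the left side of its lift to the right side. Across a directed edge of $G$, one must then require that the left label is joined to the right label by a directed path in $T$.

This condition is not convex. Let a vertex $t$ of $T$ have outgoing edges to $t'$ and $t''$. The pairs $(t',t')$ and $(t,t'')$ both satisfy the condition. Halfway between them lies the pair $(m,t)$, where $m$ is the midpoint of $tt'$, and this pair does not. Hence the proof of Proposition~\ref{prop:relax} does not carry over. In the two-face setting of \cite{CS} the tree is a consistently directed line, so this configuration does not occur. We do not know whether Theorem~\ref{thm:main} holds for digraphs.

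\end{document}
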